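\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Supp}{\mathcal S}
\newcommand{\sd}{\mathbf s}
\newcommand{\del}{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Unbounded geometry for dissipative diffeomorphisms with a tip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Cantor sets on which a smooth dissipative diffeomorphism of the plane acts as an adding machine. We show that such a set has unbounded geometry as soon as it contains a \emph{tip}, that is, a quadratic tangency between a strong stable and a centre manifold which the set approaches from both sides. The combinatorics is arbitrary, the Jacobian need not be small, no parameters are excluded and no renormalisation theory is used. We deduce that smooth, infinitely regularly renormalisable H\'enon-like maps, stationary or not and perturbative or not, never have bounded geometry. Their Cantor sets are never quasisymmetrically conjugate to those of unimodal maps of bounded type.
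\end{abstract}

\section{Introduction}
\subsection{The Geometry of H\'enon Cantor Sets}
In~\cite{dCML}, de Carvalho, Lyubich and Martens began the study of the small-scale geometry of infinitely renormalisable maps
\begin{equation}
F(x,y)=(f(x)-\varepsilon(x,y),x),
\end{equation}
where $f$ is unimodal and $\varepsilon$ is small. They treated period doubling, and Hazard~\cite{Haz} carried their theory over to every stationary combinatorial type. Such a map acts as an adding machine on a Cantor set $\Lambda$. The geometry of $\Lambda$ is governed by one number, the average Jacobian $b$, and one point, the tip $\tau$. Near $\tau$ the set follows a parabola tangent to a strongly contracted direction. A piece of height $y$ at the tip has width $y^2$, and $j$ iterates multiply the height by about $b^j$ while hardly changing the width. The piece is therefore visibly bent when $b^j$ is comparable with $y$. This comparison between the Jacobian and the scale at the tip is the source of the non-rigidity found in both papers.

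The Cantor set of a unimodal map of bounded type has \emph{bounded geometry}: the children of a piece, and the gaps between them, are comparable in size with the piece. Problem~5 of~\cite{dCML} asks whether a H\'enon-like map can have this property. It is shown there that generically it cannot. Hazard, Lyubich and Martens then proved the following, and Nam~\cite{Nam} gave a version in higher dimensions.

\begin{thm}[Unbounded geometry almost everywhere~\cite{HLM}]\label{thm:HLM}
Let $F_b$ be a family of strongly dissipative, infinitely renormalisable H\'enon-like maps of a fixed stationary type, parametrised by the average Jacobian. Then there is a $b_1>0$ such that $F_b$ has unbounded geometry for all $b$ in a dense $G_\delta$ subset of $(0,b_1)$ of full measure.
\end{thm}

They also raise the question in the wider setting of infinitely renormalisable diffeomorphisms of the disk. There bounded geometry has served as a hypothesis~\cite{CGM}, although they knew of no example. Their method compares $b^{p^m}$, where $p$ is the period, with the powers of the universal scaling ratio. So it needs a renormalisation fixed point, and it discards parameters. It does not reach non-stationary combinatorics, where the scaling may be changed from each depth to the next. Nor does it reach the non-perturbative maps studied by Crovisier, Lyubich, Pujals and Yang~\cite{CLPY1,CLPY2,Y}.

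We show that the obstruction to bounded geometry is the tip itself. The terms in the following statement are defined in Sections~\ref{sect:adding} and~\ref{sect:tip}.

\begin{thm}[Unbounded geometry]\label{thm:main}
Let $F$ be a $C^\infty$ diffeomorphism between open subsets of the plane, and let $\Lambda$ be a dissipative adding machine for $F$. If $\Lambda$ contains a tip then it has unbounded geometry.
\end{thm}

Here $F$ need not be H\'enon-like or close to a one-dimensional map, $b$ may be any number in $(0,1)$, and $\Lambda$ may contain other tangencies. Combining this with Yang's description of regular renormalisation~\cite{Y} gives the following.

\begin{thm}[Arbitrary combinatorics]\label{thm:henon}
Let $F$ be a $C^\infty$ infinitely renormalisable H\'enon-like map. If its combinatorics is of bounded type, assume that it is regularly renormalisable in the sense of~\cite{CLPY2,Y}. Then its limit set has unbounded geometry.
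\end{thm}

From~\cite{dCML,Haz} we retain the comparison at the tip. From the theorem on invariant line fields in~\cite{Haz} we retain the idea of following directions at the tip under the projectivised derivative. However, we use all iterates and not only the first returns. Suppose that the geometry is bounded. By pushing forward points on the two sides of the tip we can turn the centre direction through an arbitrarily small angle, in either sense, without moving the stable direction. The centre directions seen near a given point form a closed set, so they fill the projective line. At a generic point, every vector is then much shorter than some other vector at some moment in the past. But that point is a limit of small non-degenerate triangles in $\Lambda$, and bounded geometry keeps their sides comparable for all time. The arithmetic of $b$ plays no part in this contradiction.

The notion of a regular critical point is taken from~\cite{CLPY1}. We control most contracted directions in the manner of Benedicks and Carleson~\cite{BC}, and our large deviation estimate rests on Yomdin's quantitative Sard lemma~\cite{YC}. The filling of the projective line has an analogue in Bjerkl\"ov's work on quasi-periodic cocycles~\cite{Bj}. We do not decide whether bounded geometry can occur in the absence of a tip, or for maps of finite smoothness.

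The paper is arranged as follows. In Section~\ref{sect:adding} we collect the consequences of bounded geometry for the derivative cocycle. In Section~\ref{sect:tip} we define tips, and in Section~\ref{sect:asymptotics} we compute the images of points and directions near a tip. Theorem~\ref{thm:main} is proved in Section~\ref{sect:directions}. Section~\ref{sect:applications} contains Theorem~\ref{thm:henon} and two further applications. Two elementary lemmas are placed in an appendix.

\subsection{Notations and Conventions}
Throughout, $F$ is a $C^\infty$ diffeomorphism between open subsets of $\RR^2$, and $F^t$ is its $t$-th iterate. The disk of radius $\rho$ about $z$ is $B(z,\rho)$. The projective line is $\PP$, and $[v]\in\PP$ is the direction of a non-zero vector $v$. We write $\hat v=v/|v|$. If a $2\times2$ matrix $M$ has distinct singular values, $\sd(M)\in\PP$ denotes its most contracted direction.

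The symbol $e^{o(T)}$ denotes a positive quantity whose logarithm, divided by $T$, tends to zero as $T\to\infty$, uniformly in the points involved. The letter $C$ denotes positive constants which may change from line to line.

\section{Adding Machines}\label{sect:adding}
In this section we fix the definitions. We then show that, under bounded geometry, the Oseledets directions are determined by short pieces of orbit outside a set of exponentially small measure.

\subsection{Bounded Geometry}
\begin{defn}\label{def:adding}
A compact set $\Lambda=F(\Lambda)$ is an \emph{adding machine} if for each $n\geq0$ it is partitioned into $R_n$ compact sets, the \emph{pieces of depth $n$}, so that $R_0=1$ and
\begin{enumerate}
\item $F$ permutes the pieces of depth $n$ cyclically;
\item each piece is a union of at least two pieces of the next depth, its \emph{children};
\item the diameters of the pieces tend to zero with the depth.
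\end{enumerate}
The piece of depth $n$ containing $z$ is denoted by $P_n(z)$. There is a unique invariant probability measure $\mu$ on $\Lambda$, and $\mu(P_n(z))=1/R_n$. We call $\Lambda$ \emph{dissipative} if the Lyapunov exponents of $\mu$ are $0$ and $\log b$, where $0<b<1$. Then $b=\exp\int\log|\det DF|\,d\mu$ is the \emph{average Jacobian}.
\end{defn}

\begin{defn}
The set $\Lambda$ has \emph{bounded geometry} if there is a $\kappa\in(0,1)$ such that, for every piece $P$ and all distinct children $Q,Q'$ of $P$,
\begin{equation}\label{eq:BG}
\diam Q\geq\kappa\diam P,\qquad \dist(Q,Q')\geq\kappa\diam P.
\end{equation}
Otherwise it has \emph{unbounded geometry}.
\end{defn}

\begin{rmk}
In~\cite{dCML,HLM} such bounds are imposed on nested boxes containing the pieces. If~\eqref{eq:BG} holds for the boxes then it holds for the pieces with $\kappa^2$ in place of $\kappa$, because the diameter of a piece is at least the distance between the boxes of its children. So Theorem~\ref{thm:main} applies to every choice of boxes.
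\end{rmk}

\begin{lem}\label{lem:BG}
If $\Lambda$ has bounded geometry then $R_{n+1}/R_n$ is bounded, and there are constants $C>1$ and $0<a<1$ for which the following hold for all points of $\Lambda$:
\begin{enumerate}
\item $|F^tz-F^tz'|\leq C|z-z'|^a$ for all $t\in\ZZ$;
\item $C^{-1}\rho^{1/a}\leq\mu(B(z,\rho))\leq C\rho^a$ for $0<\rho\leq1$;
\item for each $M$ there is an $M'$ such that $|z-z'|\leq M|z-z''|$ implies $|F^tz-F^tz'|\leq M'|F^tz-F^tz''|$ for all $t\in\ZZ$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $N$ so that a planar set of diameter $d>0$ contains fewer than $N$ points at mutual distances at least $\kappa d/2$. Then a piece has fewer than $N$ children. Let $P^0\supset\dots\supset P^N$ be pieces of consecutive depths, and pick $z_i\in P^i\setminus P^{i+1}$ for $0\leq i<N$. These points are at mutual distances at least $\kappa\diam P^N$, so $\diam P^N<\frac12\diam P^0$. Hence, if $Q$ is a descendant of $P$ lying $g$ generations down,
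\begin{equation}\label{eq:generations}
\kappa^g\leq\frac{\diam Q}{\diam P}\leq 2^{1-g/N}.
\end{equation}
For $z\neq z'$ let $n(z,z')$ be the greatest depth of a piece containing both points. This number is $F$-invariant, and
\begin{equation}\label{eq:separation}
\kappa\diam P_n(z)\leq|z-z'|\leq\diam P_n(z),\qquad n=n(z,z').
\end{equation}
These two estimates give (i). They also show that $P_n(z)$ has diameter at most $C2^{-n/N}$ and lies at distance at least $\kappa^n\diam\Lambda$ from the rest of $\Lambda$. As its measure lies between $N^{-n}$ and $2^{-n}$, we obtain (ii) after decreasing $a$.

For (iii) we may take the points $z'$ and $z''$ distinct from $z$. Let $g=\max(0,n(z,z'')-n(z,z'))$. If $g>0$, the hypothesis and the two estimates give $\kappa\leq M2^{1-g/N}$. Thus $g$ is bounded in terms of $M$. The same estimates at time $t$ give $|F^tz-F^tz'|\leq\kappa^{-g-1}|F^tz-F^tz''|$.
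\end{proof}

\subsection{The Oseledets Directions}
From now on $\Lambda$ is a dissipative adding machine. Near $\Lambda$ the derivatives of $F^t$ grow subexponentially and the Jacobian is about $b^t$. The precise statement is Lemma~\ref{lem:growth}.

By Oseledets' Theorem, at almost every point there are distinct invariant directions $E^c(z)$ and $E^s(z)$, with exponents $0$ and $\log b$ respectively. Let $\nu$ be the image of $\mu$ under $z\mapsto(z,E^c(z),E^s(z))$, and let
\begin{equation}
\Supp=\operatorname{supp}\nu\subset\Lambda\times\PP\times\PP.
\end{equation}
This compact set is invariant under the action of $DF$, and it projects onto $\Lambda$. We call $z$ an \emph{Oseledets point} if the conclusion of Oseledets' Theorem holds at $z$ and $(z,E^c(z),E^s(z))\in\Supp$. Such points form an invariant set of full measure, and their triples are dense in $\Supp$.

\begin{defn}
A point $z\in\Lambda$ is \emph{$T$-good} if $\|DF^t(z)\|\geq b^{t/10}$ and $\|DF^t(F^{-t}z)\|\geq b^{t/10}$ for all $t\geq T$.
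\end{defn}

\begin{lem}\label{lem:good}
If $T$ is large and $z$ is a $T$-good Oseledets point then
\begin{equation}
\angle\bigl(E^s(z),\sd(DF^T(z))\bigr)\leq Cb^{T/2},\qquad
\angle\bigl(E^c(z),\sd(DF^{-T}(z))\bigr)\leq Cb^{T/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $M_t$ be either $DF^t(z)$ or $DF^{-t}(z)$. The ratio $|\det M|/\|M\|^2$ is unchanged when $M$ is inverted. So in both cases Lemma~\ref{lem:growth} gives $|\det M_t|/\|M_t\|^2\leq b^{t/2}$ for $t\geq T$. Since $M_{t+1}M_t^{-1}$ and its inverse are bounded, Lemma~\ref{lem:singular} gives
\begin{equation}
\sin\angle(\sd(M_t),\sd(M_{t+1}))\leq C\frac{|\det M_t|}{\|M_t\|^2}\leq Cb^{t/2}.
\end{equation}
By the same lemma, $\sd(M_t)$ tends to $E^s(z)$ in the first case and to $E^c(z)$ in the second. Summing over $t\geq T$ gives the result.
\end{proof}

\subsection{Large Deviations}
We need the following form of the quantitative Sard lemma~\cite[Theorem~1.8]{YC}. If $q$ is a real polynomial of degree at most $r$ in two variables, then the values taken by $q$ on $\{w\in[0,1]^2:|\nabla q(w)|\leq\rho\}$ can be covered by $C(r)$ intervals of length $\rho$.

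\begin{prop}\label{prop:LDT}
If $\Lambda$ has bounded geometry then there is a $\beta>0$ such that the set of points which are not $T$-good has measure at most $Ce^{-\beta T}$.
\end{prop}
\begin{proof}
Let $t$ be large, put $\rho=b^{t/10}$, and let $Z$ be the set of $z\in\Lambda$ with $\|DF^t(z)\|\leq\rho$. Fix an integer $r>4/a$. Cover $\Lambda$ by at most $C\rho^{-2/r}$ squares of side $\ell=\rho^{1/r}$, each meeting $\Lambda$. On such a square write $\Phi(w)=F^t(z_0+\ell w)$, with $w\in[0,1]^2$. By Lemma~\ref{lem:growth},
\begin{equation}
\|D^{r+1}\Phi\|\leq\ell^{r+1}e^{o(t)}\leq\rho.
\end{equation}
So $\Phi$ is within $C\rho$, in the $C^1$-norm, of a polynomial map of degree at most $r$. At the points corresponding to $Z$, this polynomial map has derivative at most $C\rho$. Apply the Sard lemma to each of its two coordinates. It follows that $F^t$ sends the part of $Z$ in the square into a bounded number of disks of radius $C\rho$. By the invariance of $\mu$ and Lemma~\ref{lem:BG}(ii),
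\begin{equation}
\mu(Z)=\mu(F^tZ)\leq C\rho^{a-2/r}\leq Cb^{at/20}.
\end{equation}
Now sum the measures of $Z$ and $F^tZ$ over $t\geq T$.
\end{proof}

\section{The Tip}\label{sect:tip}
Here we isolate the properties of the tip of a H\'enon-like map which make sense for any diffeomorphism. Bounded geometry is not assumed in this section.

\begin{defn}
A point $\tau\in\Lambda$ is a \emph{regular critical point} if there is a unit vector $v$ at $\tau$ such that, as $t\to+\infty$,
\begin{equation}
|DF^t(\tau)v|=b^te^{o(t)},\qquad |DF^{-t}(\tau)v|=e^{o(t)}.
\end{equation}
\end{defn}

Let $h$ be a unit vector perpendicular to $v$. We write points near $\tau$ as $\tau+xh+yv$. For $t\in\ZZ$ put $v_t=DF^t(\tau)v$ and $h_t=DF^t(\tau)h$. By Lemma~\ref{lem:growth} we have $|h_t|\leq e^{o(t)}$ and $|\det(h_t,v_t)|=b^te^{o(t)}$ as $t\to+\infty$. Therefore
\begin{equation}\label{eq:frame}
|h_t|=e^{o(t)},\qquad\sin\angle(h_t,v_t)=e^{o(t)}.
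\end{equation}
For $t\geq0$ define numbers $p_t$ and $q_t$, and a curve $\gamma_t$, by
\begin{equation}\label{eq:pq}
D^2F^t(\tau)(v,v)=p_th_t+q_tv_t,\qquad\gamma_t(s)=F^t(F^{-t}\tau+sv_{-t}).
\end{equation}
Thus $\gamma_t(0)=\tau$ and $\gamma_t'(0)=v$. Let $k_t$ be the $h$-component of $\gamma_t''(0)$.

\begin{lem}\label{lem:curvature}
The sequences $p_t$, $q_t$ and $k_t$ converge.
\end{lem}
\begin{proof}
By the chain rule,
\begin{equation}
(p_{t+1}-p_t)h_{t+1}+(q_{t+1}-q_t)v_{t+1}=D^2F(F^t\tau)(v_t,v_t).
\end{equation}
The right-hand side has norm at most $b^{2t}e^{o(t)}$. By~\eqref{eq:frame}, both increments are at most $b^te^{o(t)}$ in absolute value. Similarly
\begin{equation}
\gamma_{t+1}''(0)-\gamma_t''(0)=DF^t(F^{-t}\tau)w,\qquad w=D^2F(F^{-t-1}\tau)(v_{-t-1},v_{-t-1}),
\end{equation}
and $|w|\leq e^{o(t)}$. Taking the determinant with $v$ gives
\begin{equation}
|k_{t+1}-k_t|=|\det DF^t(F^{-t}\tau)|\,|\det(w,v_{-t})|\leq b^te^{o(t)}.\qedhere
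\end{equation}
\end{proof}

Let $k^s=\lim p_t$, $k^c=\lim k_t$ and $k=k^s+k^c$. The parabola $x=-\frac12k^sy^2$ is the limiting $2$-jet of the preimages under $F^t$ of the lines $F^t\tau+\RR v_t$. The parabola $x=\frac12k^cy^2$ is the limiting $2$-jet of the curves $\gamma_t$. These are the graph transform constructions of the strong stable manifold and of the centre manifold. So $k\neq0$ says that their tangency at $\tau$ is quadratic, as in~\cite{CLPY1,Y}.

\begin{defn}\label{def:tip}
A regular critical point $\tau$ is a \emph{tip} if
\begin{enumerate}
\item $k\neq0$;
\item there are an integer $L$ and a line through $\tau$ transverse to $v$ such that, for all large $n$, the set $P_n(\tau)\setminus P_{n+L}(\tau)$ has points on both sides of this line.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:generic}
If $\tau$ is a regular critical point then every point of $\Supp$ is the limit of a subsequence of $(F^j\tau,[h_j],[v_j])$, $j\to+\infty$.
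\end{lem}
\begin{proof}
Let $m$ be an invariant probability measure on $\Lambda\times\PP$. It projects to $\mu$. Consider the continuous function $\varphi(z,[w])=\log|DF(z)\hat w|$. Over an Oseledets point, a direction other than $E^c$ and $E^s$ has forward Birkhoff average $0$ and backward Birkhoff average $\log b$. The two averages agree $m$-almost everywhere, so $m$ is carried by the graphs of $E^c$ and $E^s$. It is carried by the first graph if $\int\varphi\,dm=0$, and by the second if $\int\varphi\,dm=\log b$.

Now take any limit of the empirical measures of the given sequence. Since $|h_j|=e^{o(j)}$ and $|v_j|=b^je^{o(j)}$, its two marginals on $\Lambda\times\PP$ give $\varphi$ the integrals $0$ and $\log b$ respectively. So this limit is $\nu$. Hence the sequence visits every open set meeting $\Supp$ infinitely often.
\end{proof}

\section{Asymptotics around the Tip}\label{sect:asymptotics}
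In this section and the next we assume that $\Lambda$ has bounded geometry and contains a tip $\tau$. With $a$ and $\beta$ as in Lemma~\ref{lem:BG} and Proposition~\ref{prop:LDT}, we fix a constant $A$ such that
\begin{equation}\label{eq:A}
A|\log b|\geq6,\qquad A\beta>1/a.
\end{equation}
We first show that near the tip $\Lambda$ follows the centre parabola, and that $E^c$ is tangent to this parabola at good points.

\begin{prop}\label{prop:parabola}
Let $z=\tau+xh+yv\in\Lambda$ and $d=|z-\tau|>0$. As $d\to0$,
\begin{equation}\label{eq:parabola}
x=\tfrac12k^cy^2+o(y^2).
\end{equation}
If moreover $z$ is an Oseledets point which is $T$-good for an integer $T$ between $A\log(1/d)$ and $2A\log(1/d)$, then $E^c(z)$ is spanned by $v+(k^cy+o(y))h$.
\end{prop}
\begin{proof}
Take any $T$ in the given range. Then $e^{o(T)}=d^{o(1)}$, and $b^{T/2}\leq d^3$ by~\eqref{eq:A}. Let $u$ be a unit vector perpendicular to $v_{-T}$, and define functions $X$ and $Y$ by
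\begin{equation}
F^T(F^{-T}\tau+\xi u+\eta v_{-T})=\tau+X(\xi,\eta)h+Y(\xi,\eta)v.
\end{equation}
Lemma~\ref{lem:growth} applies on the square $|\xi|,|\eta|\leq d^{a/4}$. There the derivatives of $X$ and $Y$ up to order three are at most $e^{o(T)}$. The Jacobian $\Delta=\del_\xi X\del_\eta Y-\del_\eta X\del_\xi Y$ and its first derivatives are at most $b^Te^{o(T)}$.

At the origin $X=Y=\del_\eta X=0$ and $\del_\eta Y=1$. Hence $\del_\eta Y=1+o(1)$ on the square, and $Y(\xi,0)=o(d^{a/4})$ for $|\xi|\leq d^{a/2}$. So for $|\xi|,|Y|\leq d^{a/2}$ we can solve uniquely for $\eta$ and write $X=g(\xi,Y)$. The derivatives of $g$ up to order three are at most $e^{o(T)}$. Moreover $\del_\xi g=\Delta/\del_\eta Y$, so that
\begin{equation}
|\del_\xi g|+|\del_Y\del_\xi g|\leq b^Te^{o(T)}\leq d^3.
\end{equation}
The graph of $g(0,\cdot)$ is an arc of $\gamma_T$. Thus $g$ and $\del_Yg$ vanish at the origin, and $\del_Y^2g(0,0)=k_T$.

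By Lemma~\ref{lem:BG}(i), the coordinates $(\xi,\eta)$ of $F^{-T}z$ are at most $d^ae^{o(T)}\leq d^{a/2}$ in absolute value. Taylor's Theorem now gives
\begin{equation}
x=g(\xi,y)=\tfrac12k_Ty^2+O(d^3e^{o(T)}),\qquad\del_Yg(\xi,y)=k_Ty+O(d^2e^{o(T)}).
\end{equation}
The first equation shows that $x=O(d^2)$. So $|y|/d\to1$, and~\eqref{eq:parabola} follows.

The matrix $M=DF^T(F^{-T}z)$ sends $v_{-T}$ to $\del_\eta Y\,(v+\del_Yg(\xi,y)h)$. Hence $|M\hat v_{-T}|=e^{o(T)}$. By Lemma~\ref{lem:singular}, the direction of this image is within $b^Te^{o(T)}$ of $\sd(M^{-1})$. By Lemma~\ref{lem:good}, the latter is within $Cd^3$ of $E^c(z)$. This proves the second statement.
\end{proof}

\begin{cor}\label{cor:sides}
There is a $K>1$ such that, for all small $\rho>0$, the set $\Lambda\cap B(\tau,K\rho)$ contains a point with $y\geq\rho$ and a point with $y\leq-\rho$.
\end{cor}
\begin{proof}
By~\eqref{eq:parabola}, a point $z\in\Lambda$ near $\tau$ satisfies $|y|\geq|z-\tau|/2$, and the sign of $y$ determines its side of the line in Definition~\ref{def:tip}. Points of $P_n(\tau)\setminus P_{n+L}(\tau)$ lie at distance between $\kappa^L\diam P_n(\tau)$ and $\diam P_n(\tau)$ from $\tau$. Take the largest $n$ with $\kappa^L\diam P_n(\tau)\geq2\rho$. Then $\diam P_n(\tau)<2\kappa^{-L-1}\rho$.
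\end{proof}

We now compare the Jacobian with the scale at the tip. For each time $j$ we look at the scale $|v_j|/|h_j|$, which is about $b^j$.

\begin{prop}\label{prop:step}
There is a $K_1>1$ such that the following holds. Fix $\theta>0$ and a sign $\pm$. For each large $j$ there is an Oseledets point $z_j=\tau+x_jh+y_jv$ such that the number
\begin{equation}
\theta_j=ky_j|h_j|/|v_j|
\end{equation}
satisfies $\theta\leq\pm\theta_j\leq K_1\theta$ and, as $j\to\infty$, we have $z_j\to\tau$ and
\begin{enumerate}
\item $F^jz_j-F^j\tau=y_j|v_j|\bigl(\hat v_j+\frac12\theta_j\hat h_j+o(1)\bigr)$;
\item $E^c(F^jz_j)$ is spanned by $\hat v_j+\theta_j\hat h_j+o(1)$;
\item $\angle(E^s(F^jz_j),v_j)\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put
\begin{equation}
\rho=\frac{2\theta|v_j|}{|k||h_j|}=b^je^{o(j)},\qquad T=\bigl\lceil\tfrac32A\log(1/\rho)\bigr\rceil.
\end{equation}
Then $T$ is comparable with $j$. By Corollary~\ref{cor:sides} there is a point $z'\in\Lambda\cap B(\tau,K\rho)$ whose coordinate $y$ satisfies $|y|\geq\rho$ and gives $ky$ the required sign. On $B(z',\rho/2)$ this sign is constant and $\rho/2\leq|y|\leq|z-\tau|\leq(K+1)\rho$. So any point of this disk gives the bounds on $\theta_j$, with $K_1=2(K+1)$.

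The disk has measure at least $C^{-1}\rho^{1/a}$. By Proposition~\ref{prop:LDT}, the set where $z$ or $F^jz$ is not $T$-good has measure at most $C\rho^{A\beta}$. By~\eqref{eq:A}, the disk contains an Oseledets point $z=z_j$ such that $z$ and $F^jz$ are both $T$-good. Proposition~\ref{prop:parabola} applies to $z$. We drop the subscripts from $x_j$ and $y_j$.

By Lemma~\ref{lem:growth}, the derivatives of $F^j$ up to order three are at most $e^{o(j)}$ on $B(\tau,(K+1)\rho)$. Using $x=O(y^2)$ and~\eqref{eq:pq}, we obtain
\begin{equation}
F^jz-F^j\tau=yv_j+xh_j+\tfrac12y^2(p_jh_j+q_jv_j)+O(|y|^3e^{o(j)}).
\end{equation}
Divide by $y|v_j|$. Since $|v_j|=|y|e^{o(j)}$ and $|y|=b^je^{o(j)}$, the error term tends to zero. So does the term containing $q_j$, by Lemma~\ref{lem:curvature}. The coefficient of $\hat h_j$ is
\begin{equation}
\Bigl(\frac xy+\tfrac12yp_j\Bigr)\frac{|h_j|}{|v_j|}=\tfrac12(k^c+k^s+o(1))\frac{y|h_j|}{|v_j|}=\tfrac12\theta_j+o(1).
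\end{equation}
This proves (i). In the same way, $DF^j(z)$ sends the vector $v+(k^cy+o(y))h$, which spans $E^c(z)$, to
\begin{equation}
v_j+(k^cy+o(y))h_j+y(p_jh_j+q_jv_j)+O(y^2e^{o(j)}).
\end{equation}
Dividing by $|v_j|$ gives (ii).

For (iii) let $M=DF^T(F^j\tau)$ and $M'=DF^T(F^jz)$. Then
\begin{equation}
|M\hat h_j|=\frac{|h_{j+T}|}{|h_j|}=e^{o(j)},\qquad|M\hat v_j|=\frac{|v_{j+T}|}{|v_j|}=b^Te^{o(j)}.
\end{equation}
Lemma~\ref{lem:growth} gives $|F^jz-F^j\tau|\leq\rho e^{o(j)}$, and then $\|M'-M\|\leq\rho e^{o(j)}$. Hence $|M'\hat v_j|/\|M'\|\to0$. By Lemma~\ref{lem:singular}, the angle between $v_j$ and $\sd(M')$ tends to zero. As $F^jz$ is $T$-good, Lemma~\ref{lem:good} completes the proof.
\end{proof}

\section{Limit Directions}\label{sect:directions}
We keep the assumptions of the previous section and derive a contradiction. The main step is to show that the centre direction can be turned freely inside $\Supp$.

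\begin{prop}\label{prop:saturation}
If $(z,E,E')\in\Supp$ then $\{z\}\times\PP\times\{E'\}\subset\Supp$.
\end{prop}
\begin{proof}
Suppose first that $E\neq E'$, and consider the closed set
\begin{equation}
\Sigma=\{G\in\PP:(z,G,E')\in\Supp\}.
\end{equation}
Take any $G\in\Sigma$ with $G\neq E'$. By Lemma~\ref{lem:generic} there is a sequence of times $j\to\infty$ along which $(F^j\tau,\hat h_j,\hat v_j)$ tends to $(z,h_*,v_*)$, where $[h_*]=G$ and $[v_*]=E'$. Fix $\theta>0$ and a sign, and apply Proposition~\ref{prop:step}. Passing to a subsequence, we may assume that $\theta_j\to\theta_*$. Then $\theta_*$ has the chosen sign and $|\theta_*|\geq\theta$. The triples
\begin{equation}
(F^jz_j,E^c(F^jz_j),E^s(F^jz_j))\in\Supp
\end{equation}
converge to $(z,[h_*+\theta_*^{-1}v_*],E')$. So $[h_*+\theta_*^{-1}v_*]\in\Sigma$. Letting $\theta\to\infty$, with each sign in turn, shows that $\Sigma$ accumulates on $G$ from both sides.

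Since $\Sigma$ contains $E\neq E'$, any component of $\PP\setminus\Sigma$ has an endpoint other than $E'$. We have just shown that there is no such endpoint. Hence $\Sigma=\PP$.

Finally, triples with $E\neq E'$ are dense in $\Supp$, and $\Supp$ is closed. So the conclusion holds for every triple.
\end{proof}

\begin{cor}\label{cor:baire}
There is a point $z\in\Lambda$ such that, for every non-zero vector $w$,
\begin{equation}
\inf_{t>0}\frac{|DF^{-t}(z)w|}{\|DF^{-t}(z)\|}=0.
\end{equation}
\end{cor}
\begin{proof}
Let $I\subset\PP$ be an open arc and let $\delta>0$. Let $U(I,\delta)$ be the set of $z\in\Lambda$ such that $|DF^{-t}(z)u|<\delta\|DF^{-t}(z)\|$ for some $t>0$ and some unit vector $u$ with $[u]\in I$. This set is open. It contains every Oseledets point with $E^c(z)\in I$. By Proposition~\ref{prop:saturation}, the projection of $\Supp$ to its first two factors is all of $\Lambda\times\PP$, so such points are dense in $\Lambda$.

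By Baire's Theorem, some $z$ lies in $U(I,\delta)$ for every rational $\delta>0$ and every $I$ in a countable basis of arcs. Given a unit vector $w$, choose $I\ni[w]$ of length less than $\delta$. Then $|DF^{-t}(z)w|\leq2\delta\|DF^{-t}(z)\|$ for some $t>0$.
\end{proof}

On the other hand, every point of $\Lambda$ is a limit of small non-degenerate triangles. This has the following consequence.

\begin{prop}\label{prop:triangle}
For every $z\in\Lambda$ there are a basis $w^+,w^-$ of $\RR^2$ and a constant $C$ such that
\begin{equation}
|DF^t(z)w^-|\leq C|DF^t(z)w^+|\qquad\text{for all }t\in\ZZ.
\end{equation}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:saturation} there is a triple $(z,E,E')\in\Supp$ with $E\neq E'$. By Lemma~\ref{lem:generic} we can choose times $j\to\infty$ along which $(F^j\tau,\hat h_j,\hat v_j)$ tends to $(z,h_*,v_*)$, where $h_*$ and $v_*$ are independent. Apply Proposition~\ref{prop:step} with $\theta=1$ and both signs, to obtain points $z_j^\pm$. We may assume that $\theta_j^\pm\to\theta^\pm$, where $\theta^-<0<\theta^+$. The vectors $w^\pm=v_*+\frac12\theta^\pm h_*$ are independent. For each fixed $t$, part (i) of that proposition gives
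\begin{equation}\label{eq:secants}
\frac{F^{j+t}z_j^\pm-F^{j+t}\tau}{y_j^\pm|v_j|}\longrightarrow DF^t(z)w^\pm.
\end{equation}
The ratio $|y_j^-/y_j^+|$ lies between $K_1^{-1}$ and $K_1$. By~\eqref{eq:parabola}, we have $|z_j^--\tau|\leq2K_1|z_j^+-\tau|$ for large $j$. So Lemma~\ref{lem:BG}(iii) gives an $M'$, independent of $j$ and $t$, with
\begin{equation}
|F^{j+t}z_j^--F^{j+t}\tau|\leq M'|F^{j+t}z_j^+-F^{j+t}\tau|.
\end{equation}
By~\eqref{eq:secants} the result holds with $C=K_1M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Lambda$ has bounded geometry. Take $z$ from Corollary~\ref{cor:baire}, and take $w^\pm$ from Proposition~\ref{prop:triangle}. As these vectors form a basis, for all $t>0$ we have
\begin{equation}
\|DF^{-t}(z)\|\leq C\bigl(|DF^{-t}(z)w^+|+|DF^{-t}(z)w^-|\bigr)\leq C|DF^{-t}(z)w^+|.
\end{equation}
This contradicts the choice of $z$.
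\end{proof}

\section{Three Applications}\label{sect:applications}
We first apply Theorem~\ref{thm:main} to H\'enon-like maps. We then deduce the failure of quasisymmetric rigidity, and show that the geometry degenerates at a generic point.

\subsection{H\'enon-like Maps with Arbitrary Combinatorics}
An infinitely renormalisable H\'enon-like map has nested periodic domains with periods $R_n$. The pieces of its limit set $\Lambda$ are the parts of $\Lambda$ in the cycles of these domains. The combinatorics is of \emph{bounded type} if $R_{n+1}/R_n$ is bounded.

Regularity is a condition of Pesin type on the return maps, see~\cite[Section~2]{Y}. Roughly, in the $n$-th renormalisation chart the vertical direction must be contracted at the rate of the Jacobian for $R_n$ steps, the horizontal direction must be nearly neutral for $R_n$ steps backwards, and the two must be uniformly transverse. It holds in the perturbative regime, but it does not require the Jacobian to be small.

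We use the following results of Yang~\cite{Y}, principally his Theorems~A and~E. They rest on the a priori bounds of~\cite{CLPY2}.

\begin{thm}[Yang]\label{thm:yang}
Let $F$ be a $C^\infty$ H\'enon-like map which is infinitely regularly renormalisable with combinatorics of bounded type. Then the following properties hold:
\begin{enumerate}
\item $\Lambda$ is uniquely ergodic, with Lyapunov exponents $0$ and $\log b<0$;
\item the point $\tau$ at which the renormalisations are centred is a regular critical point, its tangency is quadratic, and its direction $v$ is not horizontal;
\item in the $n$-th renormalisation chart, which preserves the family of horizontal lines, $F^{R_n}$ has the form $F_n(x,y)=(\phi_n(x,y),x)$;
\item there are maps $f_n$, in a compact family of infinitely renormalisable unimodal maps with critical point $0$, such that $\phi_n(x,y)-f_n(x)\to0$ uniformly, and the position $\tau_n$ of $\tau$ in the $n$-th chart satisfies $\tau_n-(f_n(0),0)\to0$.
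\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:henon}]
Suppose that~\eqref{eq:BG} holds for all pieces. The first paragraph of the proof of Lemma~\ref{lem:BG} shows that the combinatorics is of bounded type and that the pieces shrink to points. So Theorem~\ref{thm:yang} applies, and $\Lambda$ is a dissipative adding machine. By Theorem~\ref{thm:main} it suffices to check condition (ii) of Definition~\ref{def:tip}.

For an infinitely renormalisable unimodal map $f$ with critical point $0$, the points $f(0)$ and $f^2(0)$ lie strictly on opposite sides of $0$. Otherwise the critical orbit would converge to a periodic orbit. In a compact family these points are bounded away from $0$. Now the second coordinates of $\tau_n$, $F_n\tau_n$ and $F_n^2\tau_n$ are $0$, $f_n(0)$ and $f_n^2(0)$ respectively, up to errors tending to zero. So for large $n$ the points $F^{R_n}\tau$ and $F^{2R_n}\tau$ lie on opposite sides of the horizontal line through $\tau$. Both belong to $P_n(\tau)\setminus P_{n+2}(\tau)$, because $R_{n+2}\geq4R_n$. Thus $\tau$ is a tip, with $L=2$.
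\end{proof}

\subsection{Failure of Quasisymmetric Rigidity}
A homeomorphism $\pi$ is \emph{quasisymmetric} if there is a homeomorphism $\omega$ of $[0,\infty)$ such that, for all distinct $z,z',z''$,
\begin{equation}
\frac{|\pi z-\pi z'|}{|\pi z-\pi z''|}\leq\omega\left(\frac{|z-z'|}{|z-z''|}\right).
\end{equation}
Its inverse is then quasisymmetric too. By the real a priori bounds~\cite[Chapter~VI]{dMvS}, the Cantor set of a smooth infinitely renormalisable unimodal map of bounded type, with a quadratic critical point, has bounded geometry.

\begin{thm}
Let $\Lambda$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:henon}. Let $\Lambda'$ be the Cantor set of such a unimodal map, with the same periods $R_n$. Then no conjugacy $\pi\colon\Lambda'\to\Lambda$ is quasisymmetric.
\end{thm}
\begin{proof}
Suppose that $\pi$ is a quasisymmetric conjugacy. It preserves pieces, since the pieces of depth $n$ are the minimal sets of the $R_n$-th iterate. Let~\eqref{eq:BG} hold in $\Lambda'$ with constant $\kappa$. Let $P$ be a piece of $\Lambda'$, and let $z,z'\in P$ lie in different grandchildren of $P$. Then $|z-z''|\leq\kappa^{-2}|z-z'|$ for all $z''\in P$. Hence
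\begin{equation}
\diam\pi(P)\leq2\omega(\kappa^{-2})|\pi z-\pi z'|.
\end{equation}
Taking $z$ and $z'$ first in the same child of $P$, and then in different children, gives both parts of~\eqref{eq:BG} for $\Lambda$. This is a contradiction.
\end{proof}

\subsection{Degeneration at Generic Points}
For a piece $P$ let $\kappa(P)>0$ be the largest constant for which~\eqref{eq:BG} holds. In the strongly dissipative period-doubling case, Lyubich and Martens~\cite{LM} showed that most pieces, in the sense of $\mu$, have universal geometry. In the sense of Baire category the situation is the opposite.

\begin{thm}
Let $\Lambda$ be as in Theorem~\ref{thm:main}. Then $\liminf_{n\to\infty}\kappa(P_n(z))=0$ for all $z$ in a dense $G_\delta$ subset of $\Lambda$.
\end{thm}
\begin{proof}
Fix a piece $P$ of depth $m$. Every piece of greater depth is the image of a descendant of $P$ under some $F^t$ with $0\leq t<R_m$. These maps are bi-Lipschitz on $\Lambda$. So if $\kappa(\cdot)$ were bounded away from zero on the descendants of $P$, then $\Lambda$ would have bounded geometry. Hence, for each integer $i>0$, the union of the pieces $Q$ with $\kappa(Q)<1/i$ is open and dense in $\Lambda$. The intersection of these unions is the required set.
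\end{proof}

\appendix
\section{Elementary Results}
\begin{lem}\label{lem:singular}
Let $M$ be an invertible $2\times2$ matrix with distinct singular values, and let $u$ be a unit vector. Then
\begin{equation}
\sin\angle(u,\sd(M))\leq\frac{|Mu|}{\|M\|},\qquad\sin\angle(Mu,\sd(M^{-1}))\leq\frac{|\det M|}{\|M\|\,|Mu|}.
\end{equation}
\end{lem}
\begin{proof}
The component of $u$ perpendicular to $\sd(M)$ is multiplied by $\|M\|$. This gives the first inequality. The second is the first applied to $M^{-1}$ and $Mu/|Mu|$, since $\|M^{-1}\|=\|M\|/|\det M|$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $\Lambda$ be a dissipative adding machine, and fix $\alpha>0$ and $r\geq1$. If $T$ is large, $0\leq t\leq T$ and $\dist(z,\Lambda)<e^{-\alpha T}$, then $F^t$ is defined near $z$ and
\begin{enumerate}
\item $\|D^iF^t(z)\|\leq e^{o(T)}$ for $1\leq i\leq r$;
\item $|\det DF^t(z)|=b^te^{o(T)}$ and $\|D(\det DF^t)(z)\|\leq b^te^{o(T)}$.
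\end{enumerate}
\end{lem}
\begin{proof}
Fix $0<\delta<\alpha$. By unique ergodicity, the Birkhoff averages of $\log|\det DF|$ converge uniformly on $\Lambda$ to $\log b$. Also, the upper bound in the subadditive ergodic theorem is uniform for continuous cocycles over a uniquely ergodic map~\cite{Fu}. So there is an $m$ such that
\begin{equation}
\|DF^m\|<e^{\delta m},\qquad\bigl|\log|\det DF^m|-m\log b\bigr|<\delta m
\end{equation}
on $\Lambda$, and hence on a compact neighbourhood $V$ of $\Lambda$. Along any orbit segment of length $t$ contained in $V$ we obtain
\begin{equation}
\|DF^t\|\leq Ce^{\delta t},\qquad\bigl|\log|\det DF^t|-t\log b\bigr|\leq\delta t+C.
\end{equation}
Let $z_0\in\Lambda$. By induction on $t\leq T$ and the Mean Value Theorem, $F^t$ sends $B(z_0,e^{-\alpha T})$ into $B(F^tz_0,Ce^{(\delta-\alpha)T})$, which lies in $V$ when $T$ is large. So these estimates hold along the orbit of $z$.

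By the chain rule, $D^iF^t$ is a sum of $O(T^{i-1})$ terms. Each term is built from a bounded number of derivatives of $F$ and of first derivatives of iterates along this orbit. Its norm is therefore at most $Ce^{C_i\delta T}$, where $C_i$ depends only on $i$. Finally, the derivative of $\log|\det DF^t|=\sum_{s<t}\log|\det DF|\circ F^s$ is at most $CTe^{\delta T}$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
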